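# Circuit Preserving Edge Maps onto Arbitrary Matroids

Claude

*Autonomous unpublished manuscript*

A *circuit surjection* $f:G\to N$ is a map of the edges of a graph $G$ onto the elements of a matroid $N$ under which the image of every circuit is a circuit. Sanders proved that $f$ is 1-1 when $G$ is 3-connected and $N$ is graphic and not a circuit, and he later allowed $N$ to be binary. In Chapter 1 we prove this for every matroid $N$ other than a circuit, with $G$ finite or infinite. The result follows from a necessary and sufficient condition on $G$. Call two edges *tied* if every circuit through all of their ends contains both edges. A 2-connected graph has a circuit surjection onto a matroid other than a circuit which identifies two edges not in series if and only if it has two tied edges not in series. In Chapter 2 we determine the 2-connected graphs all of whose circuit surjections onto matroids other than circuits are isomorphisms. Apart from circuits, the finite ones are the Hamiltonian graphs with no tied edges.

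## INTRODUCTION AND PRELIMINARY DEFINITIONS

Whitney [7] showed that an edge bijection between 3-connected graphs which preserves circuits in both directions comes from a vertex isomorphism. J. H. Sanders and D. Sanders [4] showed that one direction is enough. Sanders [2] then dropped the assumption that the map is 1-1. His main step [2, Lemma 1.1] says that a circuit surjection of a 2-connected graph onto a graph other than a circuit can identify only edges in series. The closest earlier result that we know is his later extension [3, Theorem 1], in which the domain is a connected matroid and the image is a binary matroid other than a circuit.

That statement fails for the smallest nonbinary matroid. Take two triangles $uva$ and $uvb$ and identify the edges $ua$ and $ub$. This is a circuit surjection onto $U_{2,4}$, although $ua$ and $ub$ are not in series. A theorem for arbitrary images therefore needs a condition on the graph. We find the exact condition (Theorem 1.1) and show that every 3-connected graph satisfies it (Theorem 1.2).

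The argument of [3] uses symmetric differences of circuits of the image, which are not available here. We borrow two ideas from graph theory. The rerouting in Lemma 1.3 is Tutte's method for finding peripheral circuits [5]. The separating vertices in Facts 3 and 4 are modelled on the description by Watkins and Mesner [6] of three vertices on no common circuit.

Graphs are simple and may be infinite. Paths and circuits are finite. A *matroid* is a set with a family of finite nonempty subsets, its circuits, satisfying two axioms.

I. No circuit properly contains another.

II. If $A\ne B$ are circuits and $z\in A\cap B$, then $(A\cup B)-\{z\}$ contains a circuit.

A matroid *is a circuit* if its whole ground set is one. A 1-1 circuit surjection is a *circuit injection*.

For a path or tree $T$, we write $T[a,b]$ for its $a$–$b$ path. For a finite connected graph $B$, put $\beta(B)=|E(B)|-|V(B)|+1$. An *ear* of a subgraph $B$ is a path with two distinct ends in $B$ and no other vertex or edge in $B$. A *chord* of a circuit is an ear with one edge. In a 2-connected graph any two edges lie on a circuit. Hence, if $B$ has an edge, every edge outside $B$ lies on an ear of $B$.

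An $X$–$Y$ *path* joins $X$ to $Y$ and meets $X\cup Y$ only in its ends. We use Menger's theorem, including its augmenting form (see [1]):

(M) *If $Q$ is an $X$–$Y$ path and no vertex lies on every $X$–$Y$ path, then there are two disjoint $X$–$Y$ paths whose ends include both ends of $Q$.*

DEFINITION. Two distinct edges are *in series* if every circuit containing one contains the other. They are *tied* if every circuit passing through all of their ends contains both.

A chord $e$ of a circuit $C$ is in series with no edge $g$. If $g\in C$ this is shown by $C$, and otherwise by a circuit of $C+e$ through $e$. Consequently edges in series are tied.

## 1. CIRCUIT SURJECTIONS ONTO MATROIDS

**Theorem 1.1.** *Let $G$ be a 2-connected graph and $\mathbb F$ a field with at least four elements. The following are equivalent.*

*(a) Any two tied edges of $G$ are in series.*

*(b) For every circuit surjection of $G$ onto a matroid $N$ which is not a circuit, any two edges with the same image are in series.*

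*(c) Statement (b) holds for all $N$ representable over $\mathbb F$.*

Most of the work is in proving that (a) implies (b). Until that is done, $G$ is 2-connected, $f:G\to N$ is a circuit surjection, and $N$ is not a circuit. We call $f(e)$ the *colour* of $e$. Distinct edges of the same colour are *twins*.

*Chords*

Given a circuit $K$ of $N$, let $H$ be the subgraph of $G$ formed by the edges with colours in $K$. Since $N$ is not a circuit, some edge of $G$ is outside $H$. Call a subgraph *full* if every colour of $K$ occurs on it. By Axiom I,

$$\text{every circuit in } H \text{ is full, and every full circuit lies in } H. \tag{1.1}$$

**Lemma 1.1.** *(i) Let $Q_1,\dots,Q_s$ be distinct $a$–$b$ paths in $H$. Suppose that an $a$–$b$ path $R$, not contained in $H$, meets each of them only in $a$ and $b$. Then the sets $K-f(Q_i)$ are nonempty and pairwise disjoint.*

*(ii) Every 2-connected subgraph $B$ of $H$ is finite and satisfies $\beta(B)<|K|$.*

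*Proof.* (i) The circuit $Q_i\cup R$ is not in $H$, so it is not full. For $i\ne j$, the union $Q_i\cup Q_j$ contains a circuit of $H$, so it is full.

(ii) First let $B$ be finite. Take an ear $R$ of $B$ containing an edge outside $H$. Build $B\cup R$ from a circuit containing $R$ by adding $\beta(B)$ ears. Each added ear lies on a new circuit containing $R$. Thus at least $\beta(B)+1$ paths of $B$ join the ends of $R$, and (i) gives $\beta(B)+1\le |K|$.

In an infinite 2-connected subgraph of $H$, adding ears would give finite 2-connected subgraphs with arbitrarily large $\beta$. So there is no such subgraph. ∎

**Lemma 1.2.** *Let $F$ be a circuit in $H$, and let $T$ be a finite tree in $G$ whose leaves are exactly the vertices of $F$. Then there is no edge $xy$ of $F$ with $T[x,y]\subseteq H$.*

*Proof.* Suppose there is one. Write $F=x_0x_1\cdots x_{n-1}x_0$ and $e_i=x_{i-1}x_i$, with indices modulo $n$. Choose the numbering and $t\le n-1$, with $t$ as large as possible, so that the smallest subtree $T'$ of $T$ containing $x_0,\dots,x_t$ lies in $H$. Then $t\ge1$. The graph $F\cup T$ is 2-connected and $\beta(F\cup T)=n\ge|K|$, so Lemma 1.1(ii) gives $t\le n-2$.

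Let $R$ and $R'$ be the paths of $T$ from $x_{t+1}$ and $x_{-1}$ to $T'$, and let $p$ and $p'$ be their ends in $T'$. Neither $p$ nor $p'$ is on $F$. By the choice of $t$, neither $R$ nor $R'$ lies in $H$.

For $0\le j\le t$, let $Q_j$ start at $x_{t+1}$, follow $F$ in the direction of increasing indices to $x_j$, and then follow $T[x_j,p]$. By Lemma 1.1(i), applied with $R$, the sets $K-f(Q_j)$ are nonempty and disjoint. Also
$$K-f(Q_j)\subseteq\{f(e_{j+1}),\dots,f(e_{t+1})\}.$$
Taking $j=t,t-1,\dots,0$ in turn gives $K-f(Q_j)=\{f(e_{j+1})\}$. These $t+1$ colours are distinct, and every $Q_j$ contains all edges of $F$ other than $e_1,\dots,e_{t+1}$. So each of these colours occurs just once on $F$. Moreover,

$$f(e_i)\notin f(T[x_{i-1},p])\quad(1\le i\le t),\qquad f(e_{t+1})\in f(T[x_0,p]), \tag{1.2}$$

where the last statement holds because $Q_0$ misses only $f(e_1)$. The same argument in the other direction gives

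$$f(e_i)\notin f(T[x_i,p'])\quad(1\le i\le t),\qquad f(e_0)\in f(T[x_t,p']). \tag{1.3}$$

Let $1\le i\le t$. The circuit $(F-e_i)\cup T[x_{i-1},x_i]$ lies in $H$ and is therefore full. Hence $T[x_{i-1},x_i]$ contains a twin $g_i$ of $e_i$. By (1.2) and (1.3), one component of $T-g_i$ contains $x_{i-1}$ and $p$, and the other contains $x_i$ and $p'$.

It follows that the vertices of $T[p,p']$ nearest to $x_0,\dots,x_t$ occur in that order from $p$ to $p'$. Thus $g_1$ separates $x_0,p,x_{t+1}$ from $x_t,p',x_{-1}$ in $T$. In particular $x_{t+1}\ne x_{-1}$, and
$$(F-e_0-e_{t+1})\cup T[x_0,x_{t+1}]\cup T[x_t,x_{-1}]$$
is a circuit. It is full by (1.2) and (1.3), and it contains $R$. This contradicts (1.1). ∎

From now until the end of the proof that (a) implies (b), we also assume (a).

**Lemma 1.3.** *No chord of a circuit has a twin on that circuit.*

*Proof.* Let $\Sigma$ be the set of edges which are chords of no circuit. Any two of them are tied, and hence in series.

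Suppose that $C$ has a chord $e=uv$ with a twin $e'$ on $C$. Choose $C,e,e'$ with $e'\in\Sigma$ if possible. This is possible whenever some $\sigma\in\Sigma$ has a twin $\sigma'\notin\Sigma$. Indeed, $\sigma'$ is in series with no edge, so the two are not tied. A circuit through their ends which omits one of them must contain $\sigma$ and have $\sigma'$ as a chord.

Put $K=f(C)$, and let $P$ be the $u$–$v$ path of $C$ containing $e'$. The circuit $P+e$ lies in $H$ and has the same colours as $P$, so $P$ is full. Let $B$ be the union of $P$ and all $u$–$v$ paths internally disjoint from $P$. It is 2-connected, and it lies in $H$ by (1.1). Thus $B$ is finite and $\beta(B)<|K|$.

No edge of $B$ outside $P$ belongs to $\Sigma$. For suppose that $\sigma$ is such an edge. The circuit $P+e$ omits $\sigma$ and hence all of $\Sigma$. As $P$ is full, $\sigma$ has a twin outside $\Sigma$. Our choice then gives $e'\in\Sigma$, although $e'\in P$.

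Among the finitely many $u$–$v$ paths $Q\ne e$ internally disjoint from $P$, choose one for which the component $X$ of $G-V(Q)$ containing the interior of $P$ is maximal under inclusion. Call a vertex of $Q$ *attached* if it has a neighbour in $X$. Both $u$ and $v$ are attached.

If every vertex of $Q$ were attached, we could extend $P$ through $X$ to a finite tree whose leaves are the vertices of the circuit $Q+e$. This would contradict Lemma 1.2. So there are attached vertices $a,b$ such that the interior $I$ of $Q[a,b]$ is nonempty and has no attached vertex.

Let $Y$ be the vertex set of the component of $G-\{a,b\}$ containing $I$. We claim that $Y$ avoids $X$ and $V(Q)-V(Q[a,b])$. Otherwise take a shortest path $R$ in $G-\{a,b\}$ from $I$ to the union of these two sets. It cannot end in $X$, as no vertex of $I$ is attached. So it is an ear of $Q$ which avoids $X$, with $a$ or $b$ strictly between its ends. Rerouting $Q$ along $R$ adds that vertex to $X$. This contradicts maximality and proves the claim.

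Let $S$ be the connected subgraph formed by the edges with an end in $Y$. By 2-connectivity, each edge of $S$ lies on an $a$–$b$ path in $S$. By the claim, this path can replace $Q[a,b]$. Hence $S\subseteq B$, and $S$ has no edge in $\Sigma$. An edge at a vertex of degree two is in $\Sigma$, so every vertex of $Y$ has degree at least three.

Put $m=|E(S)|$. From $2m\ge3|Y|+2$ and $\beta(S)=m-|Y|-1$ we get
$$m\le 3\beta(S)+1.$$
Since $G$ is simple, $|Y|\ge2$ and $m\ge5$. Hence $\beta(S)\ge2$. Each colour of $K$ occurs on every circuit of $S$, and so on at least $\beta(S)$ edges of $S$. Thus $|K|\beta(S)\le 3\beta(S)+1$, which gives $|K|\le3$. But $B$ contains both $S$ and the circuit $P+e$, so $\beta(B)\ge3\ge|K|$, a contradiction. ∎

*Frames*

Let $e=uv$ be a chord of a circuit $C$. Then

$$\text{an ear of } C \text{ containing a twin of } e \text{ has its ends in different components of } C-\{u,v\}. \tag{1.4}$$

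Otherwise both ends lie on one $u$–$v$ path of $C$, and rerouting that path along the ear contradicts Lemma 1.3.

Now let $e,e'$ be twins which are not in series. They are not tied, so some circuit $C$ passes through all their ends and omits one of them. By Lemma 1.3 it omits both. We call any such $C$ a *frame* for $e,e'$.

By (1.4), the ends of $e$ and $e'$ are four distinct vertices $t_1,t_2,t_3,t_4$, in this order on $C$, with $e=t_1t_3$ and $e'=t_2t_4$. They divide $C$ into four *arcs* $A_i$, where $A_i$ joins $t_i$ to $t_{i+1}$ and indices are modulo 4. Rotating or reflecting the labels at most exchanges $e$ and $e'$, and we use this symmetry freely.

FACT 1. *Every ear of $C$ other than $e$ and $e'$ has both ends on one arc, or joins inner vertices of two consecutive arcs.*

*Proof of Fact 1.* Up to symmetry, any other ear $R$ joins some $a\in A_1-t_2$ to some $b\in A_3-t_4$. Then
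$$A_1[t_1,a]\cup R\cup A_3[b,t_3]\cup A_2\cup\{e'\}\cup A_4$$
is a circuit through $e'$ with chord $e$, contrary to Lemma 1.3.

FACT 2. *No third edge has the colour of $e$ and $e'$.*

*Proof of Fact 2.* Such an edge is not on $C$, by Lemma 1.3, so it lies on an ear of $C$. By (1.4), applied to both $e$ and $e'$, this ear joins inner vertices of opposite arcs. This contradicts Fact 1.

An *$i$-link* is a path of $G-V(A_{i+2})$ with one end on $A_{i-1}$, the other on $A_{i+1}$, and no further vertex on these two arcs. For example, $A_i$ is an $i$-link.

FACT 3. *Either some inner vertex of $A_i$ lies on every $i$-link, or every $i$-link has ends $t_i$ and $t_{i+1}$.*

*Proof of Fact 3.* Suppose both alternatives fail. By symmetry, assume that $i=1$ and that some 1-link avoids $t_2$. Add to $G-V(A_3)$ a new vertex $t_1^*$ with the same neighbours as $t_1$, and put
$$X=V(A_4-t_4)\cup\{t_1^*\},\qquad Y=V(A_2-t_3).$$
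A vertex on every $X$–$Y$ path would lie on $A_1$ and on its copy starting at $t_1^*$. It would be $t_2$ or an inner vertex of $A_1$, and both are excluded. By (M), there are two disjoint $X$–$Y$ paths whose ends include $t_1$ and $t_2$.

Identify $t_1^*$ with $t_1$. Let $s\in A_4$ and $s'\in A_2$ be the other two ends. Here $s=t_1$ is possible, but $s'\ne t_2$. The two paths and $A_4[s,t_1]$ form a $t_2$–$s'$ path through $t_1$. Adding $A_2[s',t_3]$, $A_3$ and $e'$ gives a circuit through $e'$ with chord $e$, contrary to Lemma 1.3.

For each $i$, choose a vertex $p_i$ of $A_i$ which lies on every $i$-link, taking an inner vertex if possible.

FACT 4. *If a path of $G-e-e'$ has its ends on $C$ and avoids a set $\Pi\subseteq\{p_1,p_2,p_3,p_4\}$, then its ends lie in one component of $C-\Pi$.*

*Proof of Fact 4.* The path is made up of edges of $C$ and ears of $C$, so it suffices to treat one ear $R$, with ends $a,b$. We use the two cases of Fact 1.

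If $a,b\in A_i$, rerouting $A_i$ along $R$ gives an $i$-link. So no $p_j$ is an inner vertex of $A_i[a,b]$.

Otherwise we may take $a,b$ to be inner vertices of $A_1,A_2$, respectively. Then $A_1[t_1,a]\cup R$ is a 1-link and $R\cup A_2[b,t_3]$ is a 2-link. So no $p_j$ is an inner vertex of $(A_1\cup A_2)[a,b]$. This proves Fact 4.

Fact 4 gives the following statements, and their rotations, for paths in $G-e-e'$:

$$\text{a } t_1\text{–}t_3 \text{ path contains both } p_1,p_2 \text{ or both } p_3,p_4; \tag{1.5}$$

$$\text{a } t_1\text{–}t_2 \text{ path contains } p_1 \text{ or all of } p_2,p_3,p_4. \tag{1.6}$$

**Lemma 1.4.** *If $e,e'$ are twins, every circuit through $e$ shares a vertex with every circuit through $e'$.*

*Proof.* This is clear if $e,e'$ are in series. Otherwise take a frame. Disjoint circuits would give a $t_1$–$t_3$ path and a $t_2$–$t_4$ path of $G-e-e'$ with no common vertex. But by (1.5) these paths share some $p_i$. ∎

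**Lemma 1.5.** *Let $e,e'$ be twins, not in series, on a circuit $Z$, and let $W,W'$ be the two paths of $Z-e-e'$. Then $f(W)\not\subseteq f(W')$.*

*Proof.* Take a frame, labelled so that $W$ joins $t_1$ to $t_2$ and $W'$ joins $t_3$ to $t_4$. By (1.6), $W'$ contains $p_3$ or $p_2$. So (1.6), applied to $W$, gives $p_1\in W$.

We first show that $W'$ avoids $A_1$. A common vertex $a$ would be an inner vertex of $A_1$ other than $p_1$. By symmetry let it lie between $t_1$ and $p_1$. By Fact 4, each of $W'[a,t_3]$ and $W'[a,t_4]$ meets $\{p_1,p_4\}$. Both must contain $p_4$, so $a=p_4$, which is impossible.

Now suppose $f(W)\subseteq f(W')$. The circuit $A_1\cup W'\cup\{e,e'\}$ has every colour of $Z$, so its colour set is $f(Z)$. If $W\ne A_1$, then $W\cup A_1$ contains a circuit with colours in $f(Z)$. That circuit has every colour of $Z$, including $f(e)$, contrary to Fact 2. Hence $W=A_1$.

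Next we show that the frame may be chosen with $f(A_1)\subseteq f(A_3)$. Apply Fact 3 with $i=3$.

*Case 1. Every 3-link has ends $t_3,t_4$.* The path $W'$ avoids $A_1$, so it contains a 3-link. It is therefore itself a 3-link. Replacing $A_3$ by $W'$ gives the required frame.

*Case 2. The vertex $p_3$ is an inner vertex of $A_3$.* Let $g$ be an edge of $A_1$ and $g'$ a twin of it on $W'$. Suppose $g'\notin A_3$. Then $g'$ lies on a circuit $Y\subseteq W'\cup A_3$, and $Y$ avoids $A_1$. If $Y$ met both $A_2$ and $A_4$, it would contain two 3-links with no common inner vertex, whereas $p_3$ is an inner vertex of every 3-link. So $Y$ is disjoint from one of the circuits $A_1\cup A_2\cup\{e\}$ and $A_4\cup A_1\cup\{e'\}$. Both contain $g$, contrary to Lemma 1.4. Thus $g'\in A_3$, as required.

The circuit $A_1\cup A_3\cup\{e,e'\}$ now has colour set $D=f(A_3)\cup\{f(e)\}$. The circuits $A_2\cup A_3\cup\{e'\}$ and $A_3\cup A_4\cup\{e\}$ have every colour of $D$, so they have no others. Hence $f(C)\subseteq D$. The inclusion is proper, because $f(e)\notin f(C)$. This contradicts Axiom I. ∎

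*Proof that (a) implies (b).* Suppose that $e,e'$ are twins not in series. Let $z$ be their colour, let $C$ be a frame, and put $K=f(C)$. Then $z\notin K$. Any two arcs form a circuit with one or both of $e,e'$. So for $i\ne j$ the set
$$D_{ij}=f(A_i)\cup f(A_j)\cup\{z\}$$
is a circuit of $N$.

Call a colour *private* if it occurs on exactly one arc. We claim that at most one arc has a private colour. Let $\{i,j,k,l\}=\{1,2,3,4\}$, and suppose that $A_i$ and $A_j$ have private colours $c$ and $d$. The circuits $D_{jk}$ and $D_{kl}$ are distinct, as only the first contains $d$. Neither contains $c$. Eliminating $z$ by Axiom II gives a circuit inside $K-\{c\}$, contrary to Axiom I.

We may therefore assume that $A_1$ and $A_2$ have no private colour. Each edge of $A_1\cup A_2$ then has a twin on another arc. Edges on different arcs are not in series, so these two edges have a frame. In particular, each edge of $A_1\cup A_2$ is a chord of some circuit and is in series with no edge.

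By Axiom I, $K\not\subseteq D_{34}$. A colour in $K-D_{34}$ is not private, so it occurs on both $A_1$ and $A_2$. Choose twins $h,h'$ on the path $A_1\cup A_2$, as close together on it as possible. Let $W$ be the subpath between them and $W'$ the other path of $C-h-h'$. Every edge of $W$ has a twin on $C$, and by the choice of $h,h'$ this twin lies on $W'$. Thus $f(W)\subseteq f(W')$, contrary to Lemma 1.5. ∎

*Construction*

Let $G$ be 2-connected and not a circuit, and let $e,e'$ be tied. We construct a circuit surjection which identifies $e$ and $e'$, and whose image is representable over $\mathbb F$ and is not a circuit.

Orient $G$. In the vector space over $\mathbb F$ with basis $V(G)$, give each edge $g$ from $a$ to $b$ the vector $\partial g=b-a$. Choose $\lambda\in\mathbb F-\{0,1,-1\}$ and put
$$w=\partial e'-\lambda\,\partial e .$$
The support of $w$ is the set of all ends of $e$ and $e'$, even if these edges are adjacent. Let $N$ be the matroid on $E(G)-\{e'\}$ represented by the vectors $\partial g$ modulo $w$. Let $f$ send $e'$ to $e$ and fix every other edge. Consider a circuit $C$ of $G$.

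If $C$ misses an end of $e$ or $e'$, then $w$ is not in the span of $C$. The quotient map is 1-1 on that span, and $\partial e'\equiv\lambda\,\partial e$. So $f(C)$ is a circuit.

Otherwise $C$ contains both $e$ and $e'$. Then $w$ is in its span, so $f(C)$ has $|C|-1$ elements and rank $|C|-2$. Its unique linear dependence has coefficient $\pm1\pm\lambda\ne0$ on $e$ and $\pm1$ on every other element. Again $f(C)$ is a circuit.

If $N$ were a circuit, each circuit $C$ of $G$ would contain every edge except possibly one of $e,e'$. As $G$ is 2-connected and $G\ne C$, that edge would be a chord of $C$. This is impossible, since $e,e'$ are tied.

A graph which fails (a) is not a circuit, so the construction shows that (c) implies (a). Since (b) plainly implies (c), Theorem 1.1 is proved. ∎

Under (a) we obtain, for every image other than a circuit, the factorization given in [3, Theorem 3] for binary images. Each circuit of $G$ is a union of sets $f^{-1}(z)$. Thus $f$ is the contraction of all but one edge of each such set, followed by a circuit injection.

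**Corollary 1.1.** *Let $G$ be 2-connected and not a circuit. Every circuit surjection of $G$ onto a matroid other than a circuit is 1-1 if and only if $G$ has no tied edges.*

*Proof.* A graph with no tied edges has no edges in series, so Theorem 1.1 gives sufficiency. The construction gives necessity. ∎

**Theorem 1.2.** *Let $f:G\to N$ be a circuit surjection of a 3-connected graph onto any matroid. Then $f$ is 1-1 or $N$ is a circuit. If $G$ is finite and $N$ has at least three elements, then $f$ is 1-1.*

*Proof.* We show that no two edges $e=uv$ and $e'=xy$ are tied. By Menger's theorem $e$ is a chord of a circuit $C$. Choose $C$ to contain as many of $x,y$ as possible, and suppose $x\notin C$.

Take three paths from $x$ to $C$, disjoint except at $x$. If $y\in C$, we can take one of them to be $xy$, because $G-y$ is 2-connected. One of the two $u$–$v$ paths of $C$ contains at least two of their ends. Reroute it through $x$ between two consecutive such ends. The new circuit has chord $e$, contains $x$, and retains $y$ if $y\in C$. This contradicts the choice of $C$. Hence $x\in C$, and likewise $y\in C$. Corollary 1.1 now gives the first assertion.

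The second follows from the count in [2, Theorem 1.2]. If $G$ is finite with $m$ edges, then $\beta(G)\ge m/3+1$. If $N$ is a circuit, each colour occurs on every circuit of $G$, and so on at least $\beta(G)$ edges. There are then at most two colours. ∎

For graphic $N$, Theorem 1.2 together with [4] gives Theorems 1.2 and 1.3 of [2].

*Remark.* The condition in Corollary 1.1 is weaker than 3-connectivity. In two copies of $K_5$ sharing an edge, every edge is omitted by some Hamiltonian circuit, so no edges are tied. On the other hand, 3-edge-connectivity is not enough. In two copies of $K_4$ sharing an edge, the two edges disjoint from the shared one are tied.

*Remark.* Theorem 1.2 does not extend to 3-connected regular matroids as domains. Let $e,e'$ be disjoint edges of $K_5$. In $M^*(K_5)$, a bond of $K_5$ spans a further edge only if the ends of that edge form one side of the bond. So a bond spanning both $e$ and $e'$ contains both. Take a rational representation $g\mapsto v_g$ and put $w=v_{e'}-\sqrt2\,v_e$. This vector is in the real span of a bond exactly when the bond contains both edges. The construction above then gives a circuit surjection which identifies $e$ and $e'$. Its image has nine elements, while bonds have at most six, so the image is not a circuit.

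*Remark.* Axiom II was used only once, but it is needed. Give two opposite edges of $K_4$ one colour and the other edges four further colours. The colour sets of the seven circuits then satisfy Axiom I.

## 2. TRIVIAL CIRCUIT SURJECTIONS

Extending the terminology of [2], call a circuit surjection $f:G\to N$ *trivial* if it is 1-1 and every circuit of $N$ is the image of a circuit of $G$. Thus a trivial map is an isomorphism of the matroid of $G$ onto $N$. Chapter 2 of [2] treats maps assumed to be 1-1. The results above let us remove that assumption.

**Theorem 2.1.** *Let $G$ be 2-connected and not a circuit. Every circuit surjection of $G$ onto a matroid other than a circuit is trivial if and only if $G$ has no tied edges and every finite set of vertices lies on a circuit. The same holds if the images are required to be representable over a fixed field with at least four elements.*

We need one elementary lemma, which adapts the arguments of [2, Chapter 2] to other fields and to infinite graphs.

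**Lemma 2.1.** *Let $G$ be 2-connected. If every finite set of vertices lies on a circuit, then every circuit injection of $G$ onto a matroid is trivial. Otherwise, for every field $\mathbb F\ne GF(2)$, there is a nontrivial circuit injection of $G$ onto an $\mathbb F$-representable matroid which is not a circuit.*

*Proof.* Suppose the condition holds, and regard a circuit injection $G\to N$ as the identity map. Let $D$ be a circuit of $N$. Take a circuit $C$ of $G$ through all ends of the edges of $D$, and let $G_0$ be the subgraph induced by $V(C)$.

In $N$, the circuit $C$ spans its chords, so $E(G_0)$ has rank $|C|-1$. Every spanning tree of $G_0$ spans $E(G_0)$ in $N$ and has $|C|-1$ edges, so it is independent. Hence $D$ is not a forest. It contains a circuit of $G$, and by Axiom I it equals that circuit.

Now let $T$ be a finite set of vertices on no circuit. Then $|T|\ge3$. As $|\mathbb F|\ge3$, there is a vector $w$ with support $T$ and coordinate sum zero. Let $N$ be represented by the vectors $\partial g$, $g\in E(G)$, modulo $w$. No circuit of $G$ spans $w$, so the identity map is a circuit injection. A finite tree containing $T$ does span $w$, so it is dependent in $N$ and the map is nontrivial. Finally, $G$ has more than one circuit, so $N$ is not a circuit. ∎

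Corollary 1.1, the construction in Chapter 1 and Lemma 2.1 together prove Theorem 2.1.

For finite 3-connected graphs we can treat every field. As in [2], a graph of order $n$ is *almost Hamiltonian* if any $n-1$ of its vertices lie on a circuit.

**Theorem 2.2.** *Let $G$ be finite and 3-connected, and let $\mathbb F$ be any field. Every circuit surjection of $G$ onto an $\mathbb F$-representable matroid with at least three elements is trivial if and only if either*

*(i) $G$ is Hamiltonian, or*

*(ii) $\mathbb F=GF(2)$ and $G$ is almost Hamiltonian of odd order.*

*In case (i), every circuit surjection of $G$ onto any matroid with at least three elements is trivial.*

*Proof.* By Theorem 1.2, all the maps in question are 1-1. Lemma 2.1 then gives the last assertion and the case $\mathbb F\ne GF(2)$. For $\mathbb F=GF(2)$ we use [2, Theorem 2.2]. It states that a finite graph without isolated vertices has no nontrivial circuit injection onto a binary matroid exactly when it is Hamiltonian of even order or almost Hamiltonian of odd order. ∎

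## REFERENCES

1. H. PERFECT, Applications of Menger's graph theorem, *J. Math. Anal. Appl.* **22** (1968), 96–111.
2. J. H. SANDERS, Circuit preserving edge maps II, *J. Combin. Theory Ser. B* **42** (1987), 146–155; arXiv:1712.02891.
3. J. H. SANDERS, A theorem on matroid homomorphism, arXiv:1711.08096 (2017).
4. J. H. SANDERS AND D. SANDERS, Circuit preserving edge maps, *J. Combin. Theory Ser. B* **22** (1977), 91–96; arXiv:1711.09341.
5. W. T. TUTTE, How to draw a graph, *Proc. London Math. Soc.* (3) **13** (1963), 743–767.
6. M. E. WATKINS AND D. M. MESNER, Cycles and connectivity in graphs, *Canad. J. Math.* **19** (1967), 1319–1328.
7. H. WHITNEY, Congruent graphs and the connectivity of graphs, *Amer. J. Math.* **54** (1932), 150–168.
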